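\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\cc{{\mathfrak c}}
\def\E{{\mathcal E}}
\def\a{{\bf a}}
\def\b{{\bf b}}

\begin{document}

\title{Depth and regularity modulo an arbitrary ideal}
\author{Claude}
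\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that projective dimension and regularity are subadditive for homogeneous ideals $I$ and $K$ whenever $R/(I+K)$ is cohomologically full, and also whenever $I+K$ is the sum of subideals of $I$ and $K$ which are monomial or nearly Tor-independent. For $K=(f)$ we obtain exact formulas that extend the theorem of Caviglia, H\`a, Herzog, Kummini, Terai and Trung on $I$, $I:f$ and $(I,f)$. We show that reducedness of the rings involved is not enough. As an application, we prove LaClair's conjecture on binomial edge ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ and $K$ be proper homogeneous ideals of a polynomial ring $R=k[x_1,\dots,x_n]$ over a field $k$. This paper is concerned with how far the depth of $R/I$ can drop, and how far its Castelnuovo-Mumford regularity can rise, when one passes to $R/(I+K)$. Geometrically, we compare two projective schemes with their intersection, which need not be proper.

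Our starting point is the main theorem of Caviglia, H\`a, Herzog, Kummini, Terai and Trung \cite[Theorem 3.1]{C6}, which extends work of Dao, Huneke and Schweig \cite{DHS}. It says that if $I=J+fH$, where $J,H$ are homogeneous ideals and $f$ is a linear form regular on $R/J$, then
\begin{equation}\label{dich}
\begin{aligned}
\depth R/I&\in\{\depth R/(I:f),\ \depth R/(I,f)\},\\
\reg R/I&\in\{\reg R/(I:f)+1,\ \reg R/(I,f)\}.
\end{aligned}
\end{equation}
By Lemma \ref{equiv}, these formulas are equivalent to the case $K=(f)$ of the inequalities
\begin{equation}\label{sub}
\begin{aligned}
\depth R/(I+K)&\ge \depth R/I-\pd R/K,\\
\reg R/(I+K)&\le \reg R/I+\reg R/K.
\end{aligned}
\end{equation}
For squarefree monomial ideals, \eqref{sub} is a theorem of Kalai and Meshulam \cite{KM}, and Herzog \cite{He} extended it to all monomial ideals. The regularity bound is also known when $\dim\Tor_1^R(R/I,R/K)\le1$, by work of Caviglia \cite{Ca} and of Eisenbud, Huneke and Ulrich \cite{EHU}; see also \cite{Ch}.

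Our first result contains all of these statements.
\medskip

\noindent{\bf Theorem \ref{main}.}
The inequalities \eqref{sub} hold in each of the following cases:
\begin{enumerate}[\indent\rm (a)]
\item $R/(I+K)$ is cohomologically full;
\item $I+K=J+L$ for homogeneous ideals $J\subseteq I$, $L\subseteq K$ with
$$\dim (J\cap L)/JL\le\depth R/(I+K)+1;$$
\item $I+K=J+L$ for monomial ideals $J\subseteq I$, $L\subseteq K$.
\end{enumerate}
\medskip

The theorem of \cite{C6} is the instance of (b) in which $K=L=(f)$ and $(J\cap L)/JL=0$. Case (a) is of a different nature, since it asks nothing of $I$ and $K$ separately. Cohomologically full rings were introduced by Dao, De Stefani and Ma \cite{DDM}. They include Cohen-Macaulay, $F$-pure and Du Bois rings and, by Conca and Varbaro \cite{CV}, all quotients by ideals with a squarefree initial ideal. In case (a) we can also take any number of ideals and work up to radical (Theorem \ref{several}).

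For a principal ideal of any degree we obtain equalities.
\medskip

\noindent{\bf Theorem \ref{form}.}
Let $I=J+fH$, where $J,H$ are homogeneous ideals and $f\ne0$ is a form of degree $d\ge1$. Assume that $R/(I,f)$ is cohomologically full, or that $\dim(J:f)/J\le\depth R/(I,f)+1$, or that $J$ and $f$ are monomial. Then
\begin{enumerate}[\indent\rm (i)]
\item $\depth R/I=\min\{\depth (I:f)/I,\ \depth R/(I,f)+1\}$,
\item $\reg R/I=\max\{\reg (I:f)/I,\ \reg R/(I,f)-d+1\}$.
\end{enumerate}
\medskip

For $d=1$ these equalities imply \eqref{dich}. The bound on $\dim(J:f)/J$ is optimal: both conclusions fail if it is raised by one (Example \ref{sharp}).

In particular, \eqref{dich} holds for every $I$ whose hyperplane section is $F$-pure or Du Bois. One would like to know whether a reduced section suffices. It does not, and the failure is unbounded.
\medskip

\noindent{\bf Theorem \ref{reduced}.}
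For every $r\ge3$ there are radical ideals $I$ and linear forms $f$ of each of the following kinds:
\begin{enumerate}[\indent\rm (i)]
\item $I$ is a complete intersection, $(I,f)$ is prime, and
$$\depth R/(I,f)=\depth R/(I:f)-1=\depth R/I-r;$$
\item $(I,f)$ is radical, $I:f$ is prime, $\reg R/I=2$, and
$$\reg R/(I,f)=\reg R/(I:f)=r.$$
\end{enumerate}
\medskip

Our application concerns the binomial edge ideal $J_G$ of a graph $G$. LaClair \cite{La} conjectured that $\reg J_G\le\reg J_{G_1}+\reg J_{G_2}-1$ whenever $E(G)=E(G_1)\cup E(G_2)$, and proved several special cases. We prove the conjecture and its analogue for projective dimension. The result also holds for generalized binomial edge ideals.
\medskip

\noindent{\bf Theorem \ref{binomial}.}
If $E(G)=E(G_1)\cup\dots\cup E(G_s)$, then
$$\pd R/J_G\le\sum_{i=1}^s\pd R/J_{G_i}\quad\text{and}\quad\reg R/J_G\le\sum_{i=1}^s\reg R/J_{G_i}.$$

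\section{Preliminaries}

This section fixes notation and collects the known facts that we use.

Unless stated otherwise, ideals are homogeneous and modules are finitely generated and graded. For a module $M$ over a standard graded algebra with irrelevant ideal $\mm$,
$$\depth M=\min\{i\mid H^i_\mm(M)\neq0\},\qquad \reg M=\max\{i+j\mid H^i_\mm(M)_j\ne0\}.$$
The zero module has depth $\infty$, and regularity and dimension $-\infty$. Restriction of scalars along a finite graded homomorphism changes none of these numbers.

For an $R$-module $M$ put $E^p(M)=\Ext^p_R(M,R)$. Let $t_p(M)$ be the largest degree of a basis element in the $p$-th term of its minimal free resolution, or $-\infty$ if that term is zero. We have the standard formulas
\begin{equation}\label{dual}
\begin{aligned}
\pd M&=n-\depth M=\max\{p\mid E^p(M)\ne0\},\\
\reg M&=\max_p\{t_p(M)-p\}=\max\{j-p\mid E^p(M)_{-j}\ne0\},
\end{aligned}
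\end{equation}
the last one by local duality. We write $F(I)$ for the minimal graded free resolution of $R/I$.

The long exact sequence of local cohomology gives the following estimates.

\begin{lemma}\label{exact}
For an exact sequence $0\to M'\to M\to M''\to0$,
\begin{align*}
\depth M&\ge\min\{\depth M',\depth M''\},\\
\depth M'&\ge\min\{\depth M,\depth M''+1\},\\
\depth M''&\ge\min\{\depth M'-1,\depth M\}.
\end{align*}
The same holds with $\depth,\ \ge,\ \min$ replaced by $\reg,\ \le,\ \max$.
\end{lemma}

The next lemma relates \eqref{dich} to \eqref{sub}.

\begin{lemma}\label{equiv}
Let $I$ be a proper ideal and $f$ a form of degree $d\ge1$.
\begin{enumerate}[\indent\rm (i)]
\item Let $a,b,c$ be the depths of $R/I$, $R/(I:f)$, $R/(I,f)$. Then
$$a\in\{b,c\}\iff b\ge a\iff c\ge a-1.$$
If these conditions fail, then $c=b-1$.
\item Let $a,b,c$ be the regularities of the same rings. Then
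$$a\in\{b+d,\,c,\,c-1,\dots,c-d+1\}\iff b\le a\iff c\le a+d-1.$$
If these conditions fail, then $c=b+d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{exact} to $0\to (R/(I:f))(-d)\to R/I\to R/(I,f)\to0$.

(i) Each of $b<a$ and $c<a-1$ forces $c=b-1$. So these two conditions are equivalent, and they give $a\notin\{b,c\}$. If $b>a$, then $c=a$.

(ii) If $b>a$, then $c=b+d-1>a+d-1$, and $a$ is not in the displayed set. If $b\le a$, then $c\le a+d-1$. If moreover $c<a$, then $a=b+d$.
\end{proof}

For a proper ideal $Q$, the ring $R/Q$ is \emph{cohomologically full} if the natural map $E^p(R/Q)\to H^p_Q(R)$ is injective for every $p$. This agrees with the intrinsic definition by \cite[Proposition 2.1]{DDM}.

\begin{theorem}[{\cite[Remark 2.4]{DDM}, \cite[Proposition 3.3]{CV}}]\label{known}
The ring $R/Q$ is cohomologically full if it is Cohen-Macaulay, if it is $F$-pure, if $k=\mathbb C$ and it is Du Bois, or if $Q$ has a squarefree initial ideal for some term order.
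\end{theorem}

Finally, recall that $\Tor_1^R(R/J,R/L)\cong(J\cap L)/JL$. By Auslander's rigidity theorem \cite{Au}, the support of this module contains that of $\Tor_q^R(R/J,R/L)$ for every $q\ge1$.

\section{Depth and regularity modulo an ideal}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $I,K$ be proper ideals of $R$ and $Q=I+K$. Assume one of the following conditions:
\begin{enumerate}[\indent\rm (a)]
\item $R/Q$ is cohomologically full;
\item $Q=J+L$ for ideals $J\subseteq I$, $L\subseteq K$ with $\dim (J\cap L)/JL\le\depth R/Q+1$;
\item $Q=J+L$ for monomial ideals $J\subseteq I$, $L\subseteq K$.
\end{enumerate}
Then $\pd R/Q\le\pd R/I+\pd R/K$ and $\reg R/Q\le\reg R/I+\reg R/K$.
\end{theorem}

The conclusion would be clear if $F(I)\otimes F(K)$ were a resolution of $R/Q$. In cases (a) and (b) we establish a weaker property which serves the same purpose.

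By a \emph{complex over $Q$} we mean a finite complex $C\colon\cdots\to C_1\to C_0$ of graded free modules such that $C_0=R$ and the image of $C_1$ lies in $Q$. Put $C^*=\Hom_R(C,R)$. The augmentation $\varepsilon\colon C\to R/Q$ induces graded maps
$$\varepsilon^p\colon E^p(R/Q)\longrightarrow H^p(C^*).$$
We say that $C$ \emph{controls} $Q$ if every $\varepsilon^p$ is injective.

\begin{lemma}\label{bound}
Suppose that $C$ controls $Q$, that $C_p=0$ for $p>\ell$, and that each $C_p$ is generated in degrees at most $p+\rho$. Then $\pd R/Q\le\ell$ and $\reg R/Q\le\rho$.
\end{lemma}

\begin{proof}
If $E^p(R/Q)_{-j}\neq0$, then $(C_p^*)_{-j}\ne0$. So $C_p$ has a basis element of degree at least $j$. Hence $p\le\ell$ and $j-p\le\rho$, and \eqref{dual} applies.
\end{proof}

For $C=F(I_1)\otimes\dots\otimes F(I_s)$ we can take $\ell=\sum\pd R/I_i$ and $\rho=\sum\reg R/I_i$.

\begin{lemma}\label{full}
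Let $C$ be a complex over $Q$ such that $C_\pp$ is exact for all primes $\pp\not\supseteq Q$. If $R/Q$ is cohomologically full, then $C$ controls $Q$.
\end{lemma}

\begin{proof}
We may ignore the grading. Let $\E$ be the minimal injective resolution of $R$, which is bounded, and let $\Gamma_Q\E$ be its $Q$-torsion subcomplex. The terms of $\E/\Gamma_Q\E$ are direct sums of injective hulls of modules $R/\pp$ with $\pp\not\supseteq Q$. Such a hull $Y$ is an injective $R_\pp$-module, so $\Hom_R(C,Y)=\Hom_{R_\pp}(C_\pp,Y)$ is exact. Thus $\Hom_R(C,\E/\Gamma_Q\E)$ is exact, and both maps
$$\Hom_R(C,\Gamma_Q\E)\longrightarrow\Hom_R(C,\E)\longleftarrow C^*$$
are quasi-isomorphisms.

The inclusion $R=C_0\to C$ is a chain map, and its composite with $\varepsilon$ is the projection $R\to R/Q$. Applying $\Hom_R(-,\Gamma_Q\E)$ we get
$$\Hom_R(R/Q,\E)=\Hom_R(R/Q,\Gamma_Q\E)\longrightarrow\Hom_R(C,\Gamma_Q\E)\longrightarrow\Gamma_Q\E.$$
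In cohomology, this is a factorization
$$E^p(R/Q)\stackrel{\varepsilon^p}{\longrightarrow}H^p(C^*)\longrightarrow H^p_Q(R)$$
of the natural map. That map is injective, hence so is $\varepsilon^p$.
\end{proof}

We deduce a stronger form of case (a).

\begin{theorem}\label{several}
Let $R/Q$ be cohomologically full and let $I_1,\dots,I_s$ be proper ideals.
\begin{enumerate}[\indent\rm (i)]
\item If $I_1+\dots+I_s\subseteq Q\subseteq\sqrt{I_1+\dots+I_s}$, then
$$\pd R/Q\le\sum_i\pd R/I_i\quad\text{and}\quad\reg R/Q\le\sum_i\reg R/I_i.$$
\item If $0\neq I_1\cdots I_s\subseteq Q\subseteq\sqrt{I_1\cdots I_s}$, then
$$\pd Q\le\sum_i\pd I_i\quad\text{and}\quad\reg Q\le\sum_i\reg I_i.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The complex $C=F(I_1)\otimes\dots\otimes F(I_s)$ is a complex over $Q$. If $\pp\not\supseteq Q$, then $\pp\not\supseteq I_i$ for some $i$. So $F(I_i)_\pp$ is split exact, and so is $C_\pp$. Now apply Lemmas \ref{full} and \ref{bound}.

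(ii) Let $G$ be the tensor product of the minimal free resolutions of the modules $I_1,\dots,I_s$. Put $C_0=R$ and $C_p=G_{p-1}$ for $p\ge1$, where $C_1\to C_0$ is the composite $G_0\to I_1\otimes\dots\otimes I_s\to R$. This is a complex over $Q$. If $\pp\not\supseteq Q$, then $(I_i)_\pp=R_\pp$ for all $i$, so $C_\pp$ is exact. Hence $C$ controls $Q$, and Lemma \ref{bound} applies with $\ell=1+\sum\pd I_i$ and $\rho=\sum\reg I_i-1$.
\end{proof}

\begin{remark}
The case $s=1$ is known; see \cite[Section 4]{DDM} and \cite[Corollary 3.4]{CV}. In positive characteristic, the bound on projective dimension in (i) can also be derived from \cite[Proposition 2.5]{DDM} using cohomological dimension. If the $I_i$ are principal, generated in degrees $d_i$, then (i) gives $\pd R/Q\le s$, as in \cite[Corollary 2.7]{DDM}, and $\reg R/Q\le\sum(d_i-1)$. A regularity bound of roughly the number of generators times their largest degree was proved in \cite[Section 4]{DDM} by reduction to positive characteristic.
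\end{remark}

Case (b) follows from the next lemma. Its proof is a dimension count of the kind used in \cite{Ca,Ch,EHU}.

\begin{lemma}\label{small}
Under condition {\rm(b)} of Theorem \ref{main}, $F(I)\otimes F(K)$ controls $Q$.
\end{lemma}

\begin{proof}
Let $C=F(J)\otimes F(L)$. Lifting $R/J\to R/I$ and $R/L\to R/K$ to the resolutions, we see that $\varepsilon\colon C\to R/Q$ factors through the augmentation of $F(I)\otimes F(K)$. So it suffices to show that $C$ controls $Q$.

Let $D=\ker\varepsilon$ and $\delta=\depth R/Q$. Then $H_q(D)=\Tor_q^R(R/J,R/L)$ for $q\ge1$, and $H_q(D)=0$ otherwise. By rigidity, these modules have dimension at most $\delta+1$. Hence $E^u(H_q(D))=0$ unless $q\ge1$ and $u\ge n-\delta-1$. The spectral sequence $E^u(H_q(D))\Rightarrow\Ext_R^{u+q}(D,R)$ gives $\Ext_R^v(D,R)=0$ for $v<n-\delta$. By the exact sequence
$$\Ext_R^{p-1}(D,R)\longrightarrow E^p(R/Q)\stackrel{\varepsilon^p}\longrightarrow H^p(C^*),$$
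the map $\varepsilon^p$ is injective for $p\le n-\delta$. For larger $p$ its source is zero.
\end{proof}

In case (c) we can bound all the numbers $t_p(R/Q)$, and only some of the variables need to appear monomially. Fix $0\le m\le n$ and put $S=k[x_{m+1},\dots,x_n]$. Besides the standard grading, $R=S[x_1,\dots,x_m]$ has an $\NN^m$-grading, which we call the multigrading. A multigraded ideal has the form $J=\bigoplus_{\b\in\NN^m}J_\b x^\b$ with ideals $J_\b\subseteq S$.

\begin{theorem}\label{multi}
Let $I,K$ be proper ideals. Suppose that $Q=I+K=J+L$, where $J\subseteq I$ and $L\subseteq K$ are multigraded and $J_\b\cap L_\b=J_\b L_\b$ for all $\b\in\NN^m$. Then, for all $p$,
$$t_p(R/Q)\le\max_{i+j=p}\{t_i(R/I)+t_j(R/K)\}.$$
\end{theorem}

\begin{proof}
We use the product of complexes which Herzog \cite{He} introduced for $m=n$. Let $F$ and $G$ be complexes of free modules carrying both gradings, with bases homogeneous for both. For basis elements $e$ of $F$ and $e'$ of $G$, of multidegrees $\a,\a'\in\NN^m$, put
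$$e*e'=\frac{e\otimes e'}{\gcd(x^\a,x^{\a'})}\ \in\ (F\otimes_RG)[(x_1\cdots x_m)^{-1}].$$
Then $\deg(e*e')\le\deg e+\deg e'$. Let $F*G$ be the free $R$-module spanned by these elements. Its component of multidegree $\b$ has the $S$-basis $x^{\b-\a-\a'}e\otimes e'$, where $\a,\a'\le\b$. Thus
\begin{equation}\label{star}
(F*G)_\b=x^{-\b}\,(F_\b\otimes_SG_\b).
\end{equation}
It follows that $F*G$ is a subcomplex of the localized tensor product, and that it is functorial for chain maps preserving both gradings.

Take $F=F(J)$, $G=F(L)$ and $P=F(Q)$. Then $F_\b$ and $G_\b$ are $S$-free resolutions of $S/J_\b$ and $S/L_\b$. By \eqref{star} and rigidity, $F*G$ is a free resolution of $R/Q$. Also $H_0(P*P)=R/Q$ by \eqref{star}. So there is a graded chain map $\mu\colon P*P\to P$ lifting the identity of $R/Q$.

Lift $R/J\to R/I\to R/Q$ to graded chain maps $F\to F(I)\to P$, and let $\theta$ be the composite. Let $P_i'\subseteq P_i$ be spanned by the basis elements of degree at most $t_i(R/I)$. Then $\theta(F_i)\subseteq P_i'$. The map $\theta$ need not preserve multidegrees, so we replace it by its component $\alpha$ of multidegree zero. This is a chain map because the differentials are multigraded, and it is the identity on $F_0=R$. Moreover $\alpha(F_i)\subseteq P_i'$, because $P'_i$ is a multigraded submodule. In the same way we get a multigraded lifting $\beta\colon G\to P$ with $\beta(G_j)\subseteq P_j''$, where $P''_j$ is spanned by the basis elements of degree at most $t_j(R/K)$.

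The map $\mu\circ(\alpha*\beta)\colon F*G\to P$ is a map of free resolutions lifting the identity of $R/Q$. Since $P$ is minimal, it is surjective. Hence $P_p$ is generated by the elements $\mu(e*e')$, where $e\in P_i'$ and $e'\in P_j''$ are basis elements and $i+j=p$. Such an element has degree at most $t_i(R/I)+t_j(R/K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (a) is contained in Theorem \ref{several}(i). Case (b) follows from Lemmas \ref{small} and \ref{bound}. In case (c), Theorem \ref{multi} applies with $m=n$, since each $J_\b$ and $L_\b$ is $0$ or $k$. Its conclusion implies both inequalities.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{main} also holds if $R/(I\cap K)$ is cohomologically full. For nonzero $I$ and $K$, combine Theorem \ref{several}(ii) with the exact sequence $0\to R/(I\cap K)\to R/I\oplus R/K\to R/(I+K)\to0$.
\end{remark}

\section{Depth and regularity modulo a form}

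When $K$ is principal, $F(I)\otimes F(K)$ has at most two nonzero homology modules. This allows us to turn the inequalities into equalities.

\begin{theorem}\label{form}
Let $f\neq0$ be a form of degree $d\ge1$ and let $I=J+fH$ be a proper ideal, where $J,H$ are ideals of $R$. Assume one of the following conditions:
\begin{enumerate}[\indent\rm (a)]
\item $R/(I,f)$ is cohomologically full;
\item $\dim(J:f)/J\le\depth R/(I,f)+1$;
\item $J$ is a monomial ideal and $f$ is a monomial.
\end{enumerate}
Then
\begin{enumerate}[\indent\rm (i)]
\item $\depth R/I=\min\{\depth (I:f)/I,\ \depth R/(I,f)+1\}$,
\item $\reg R/I=\max\{\reg (I:f)/I,\ \reg R/(I,f)-d+1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q=(I,f)$, $U=(I:f)/I$ and $C=F(I)\otimes F((f))$. The only homology of the kernel of $\varepsilon\colon C\to R/Q$ is $U(-d)$, in homological degree one. Also, $C$ is the mapping cone of multiplication by $f$ on $F(I)$. These two facts give exact sequences
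\begin{gather}
E^{p+1}(R/Q)\to H^{p+1}(C^*)\to E^p(U)(d)\to E^{p+2}(R/Q)\xrightarrow{\varepsilon^{p+2}}H^{p+2}(C^*),\label{seq1}\\
E^p(R/I)\stackrel{f}\longrightarrow E^p(R/I)(d)\longrightarrow H^{p+1}(C^*).\label{seq2}
\end{gather}

Suppose $E^p(R/I)\neq0$, and let $j$ be the largest integer with $E^p(R/I)_{-j}\ne0$. By \eqref{seq2}, $H^{p+1}(C^*)_{-j-d}\ne0$. By \eqref{seq1}, either $E^{p+1}(R/Q)_{-j-d}\ne0$ or $E^p(U)_{-j}\ne0$. In view of \eqref{dual}, this proves the inequality $\ge$ in (i) and the inequality $\le$ in (ii).

For the opposite inequalities it is enough to show that
\begin{equation}\label{goal}
\depth R/(I:f)\ge\depth R/I\quad\text{and}\quad\reg U\le\reg R/I.
\end{equation}
Indeed, the sequence $0\to U\to R/I\to R/(I:f)\to0$ then gives $\depth U\ge\depth R/I$ and $\reg R/(I:f)\le\reg R/I$. Lemma \ref{equiv} gives the required bounds for $R/Q$.

In case (a), $C$ controls $Q$ by Lemma \ref{full}. In case (b), it does so by Lemma \ref{small} with $K=L=(f)$, since $(J\cap(f))/fJ\cong((J:f)/J)(-d)$. In both cases the first half of \eqref{goal} follows from Lemmas \ref{bound} and \ref{equiv}(i). Moreover, $H^{p+1}(C^*)\to E^p(U)(d)$ is surjective by \eqref{seq1}. So if $E^p(U)_{-j}\neq0$, then $C_{p+1}$ has a basis element of degree at least $j+d$. This gives
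$$j+d\le(p+1)+\reg R/I+(d-1),$$
that is, $j-p\le\reg R/I$. Hence $\reg U\le\reg R/I$.

In case (c) we prove \eqref{goal} by induction on $d$. Write $f=xg$ with $x$ a variable. Write $J=J'+xJ''$ with monomial ideals $J',J''$ such that $x$ is regular on $R/J'$. Then $I=J'+x(J''+gH)$, so \eqref{goal} holds for $I$ and $x$ by case (b). Put
$$I'=I:x=(J'+J'')+gH.$$
If $d=1$ or $I'=R$, then $I:f=I'$ and we are done. Otherwise \eqref{goal} holds for $I'$ and $g$ by induction. Since $I':g=I:f$, we get $\depth R/(I:f)\ge\depth R/I'\ge\depth R/I$. The sequence $0\to I'/I\to U\to(I':g)/I'\to0$ gives $\reg U\le\max\{\reg R/I,\reg R/I'\}$. Finally, $\reg R/I'\le\reg R/I$ by the observation following \eqref{goal}.
\end{proof}

For a linear form regular on $R/J$, equivalent formulas occur within the proof of \cite[Theorem 3.1]{C6}. Formula (ii) is also known when $\dim(I:f)/I\le1$; see \cite{Ch}, and \cite{CH} for filter-regular linear forms.

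Combining Theorem \ref{form} with Lemma \ref{equiv}, we obtain the following consequence.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{form},
\begin{enumerate}[\indent\rm (i)]
\item $\depth R/I\in\{\depth R/(I:f),\ \depth R/(I,f)\}$,
\item either $\reg R/I=\reg R/(I:f)+d$, or $0\le\reg R/(I,f)-\reg R/I\le d-1$,
\item $\depth R/(I:f)\ge\depth R/I$ and $\reg R/(I:f)\le\reg R/I$.
\end{enumerate}
\end{corollary}

Case (b) of this corollary includes Theorem 3.1 and Corollaries 3.2 and 3.6 of \cite{C6}. Case (c) with $H=0$ yields their Theorems 4.3 and 4.7. Here is a simple family covered by case (a).

\begin{example}
Let $u_1,\dots,u_s$ be nonconstant squarefree monomials in $x_1,\dots,x_{n-1}$, and let $h_i$ be any form of degree $\deg u_i-1$. Then \eqref{dich} holds for
$$I=(u_1+x_nh_1,\dots,u_s+x_nh_s)\quad\text{and}\quad f=x_n.$$
Such an ideal need not satisfy the hypothesis of \cite[Theorem 3.1]{C6}. For instance, let $I=(x_1x_2-x_4^2,\ x_1x_3)$. Any decomposition $I=J+x_4H$ has $J=I$, because $J$ must contain two independent quadrics. But $x_4$ is a zerodivisor on $R/I$, because $x_3x_4^2\in I$.
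\end{example}

\section{Depth and regularity of reduced hyperplane sections}

We now show that the hypotheses of Theorems \ref{main} and \ref{form} cannot be relaxed in the two most natural ways. The field $k$ is arbitrary.

We begin with the dimension bound in (b). Write $S\ltimes M$ for the ring $S\oplus M$ with $M^2=0$. The use of such rings to produce ideals of large regularity goes back to Ullery \cite{Ul}; see \cite{CD} for other examples in which regularity increases.

\begin{example}\label{sharp}
Let $r\ge3$, $T=k[z_1,z_2,z_3]$ and $S=T[x]$. Dualizing the minimal resolution of $T/(z_1,z_2,z_3)^r$ and shifting degrees, we get an exact sequence
$$0\longrightarrow T(-r-2)\longrightarrow T(-2)^a\stackrel{\varphi}\longrightarrow T(-1)^b\longrightarrow T^c.$$
Let $M$ be the cokernel of the injective map
$$S(-2)^a\longrightarrow S(-1)^b\oplus S(-1)^a,\qquad w\mapsto(\varphi w,xw).$$
Then $\depth M=3$ and $\reg M=1$. On the other hand,
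$$N:=M/xM=\coker\varphi\oplus T(-1)^a$$
has depth $1$ and regularity $r$.

The ring $\bar A=S\ltimes M$ is standard graded, of depth $3$ and regularity $1$. Its quotient $\bar A/x\bar A=T\ltimes N$ has depth $1$ and regularity $r$. Write $\bar A=R/I$, and let $f$ be a linear form lifting $x$. By Lemma \ref{equiv}, both formulas \eqref{dich} fail. Yet $(I:f)/I=0:_Mx$ is a finitely generated $T$-module, so
$$\dim(I:f)/I\le3=\depth R/(I,f)+2.$$
\end{example}

Next we show that ``cohomologically full'' cannot be replaced by ``reduced''.

\begin{theorem}\label{reduced}
For every $r\ge3$ there are radical ideals $I$ and linear forms $f$, in suitable polynomial rings $R$ over $k$, of each of the following kinds:
\begin{enumerate}[\indent\rm (i)]
\item $I$ is a complete intersection, $(I,f)$ is prime, and
$$\depth R/(I,f)=\depth R/(I:f)-1=\depth R/I-r;$$
\item $(I,f)$ is radical, $I:f$ is prime, $\reg R/I=2$, and
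$$\reg R/(I,f)=\reg R/(I:f)=r.$$
\end{enumerate}
\end{theorem}

For (ii) we remove the nilpotents from Example \ref{sharp}. The device is similar in spirit to the Rees-like algebras of McCullough and Peeva \cite{MP}, but it stays standard graded and has a kernel of bounded regularity.

\begin{lemma}\label{cover}
Let $S$ be a polynomial ring in $m\ge2$ variables and let $N\subseteq S^e$, $e\ge1$, be a submodule generated in degree one. Let $t$ be a new variable of degree zero and let $\ell\ge4e$. Identify $S^e$ with $St^e\oplus\dots\oplus St^{2e-1}$, and define subspaces of $S[t]$ by
$$W=\bigoplus_{j\ge0}S_j\otimes_k k[t]_{\le j\ell},\qquad \nn=W\cap t^{2e}S[t],\qquad B=S\oplus N\oplus\nn,$$
where $k[t]_{\le i}$ is spanned by $1,t,\dots,t^i$. Then $B$ is a standard graded domain, $\nn$ is an ideal of $B$ generated by linear forms, and $B/\nn=S\ltimes N$. Moreover, $\reg\nn=2$ and $H^2_\mm(\nn)_0\ne0$.
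\end{lemma}

\begin{proof}
Clearly $W$ is a ring, $\nn$ is an ideal of $W$, $N\subseteq W$ and $N\cdot N\subseteq\nn$. So $B$ is a subring of $W$ and $B/\nn=S\ltimes N$. We have $\nn_0=0$ and $\nn_j=\bigoplus_{i=2e}^{j\ell}S_jt^i$ for $j\ge1$. Since $\ell\ge4e$, this gives $\nn_{j+1}=S_1\nn_j+\nn_1\nn_j$ for $j\ge1$. Hence $\nn$ is generated by linear forms and $B$ is standard graded.

The ring $W$ is finite over $B$, because $W/\nn\subseteq S[t]/(t^{2e})$ is finite over $S$. So we may compute local cohomology over $W$. This is the coordinate ring of $\PP^{m-1}\times\PP^1$ embedded by $\mathcal O(1,\ell)$, and $\nn\cong\bigoplus_{j\in\ZZ}H^0(\mathcal O(j,j\ell-2e))$. Therefore $H^0_\mm(\nn)=H^1_\mm(\nn)=0$ and
$$H^{i+1}_\mm(\nn)_j=H^i(\mathcal O(j,j\ell-2e))\quad\text{for } i\ge1.$$
By the K\"unneth formula, this is nonzero exactly when $i=1$ and $j=0$, or when $i=m$ and $j\le-m$. The last assertions follow.
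\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
(i) We use a generic link; compare \cite{PS,HU}. Let $S/P$ be the Segre product of $r$ copies of the coordinate ring of a smooth plane cubic $X$, where $S$ is a polynomial ring. Thus $S/P=\bigoplus_jH^0(X^r,\mathcal O(j,\dots,j))$ is a domain of dimension $r+1$. It has depth $2$, because $H^1(X^r,\mathcal O)\ne0$. It is isomorphic to its canonical module, because $X^r$ has trivial canonical bundle. If $c$ is the height of $P$, then $\pd S/P=c+r-1$.

Let $p_1,\dots,p_m$ be a basis of the component of $P$ in a large degree. These forms generate $PS_P$ and have zero set $V(P)$. For new variables $u_{ij}$, $1\le i\le c$, $1\le j\le m$, put
$$S'=S[u_{ij}],\qquad P'=PS',\qquad g_i=\sum_ju_{ij}p_j,\qquad \cc=(g_1,\dots,g_c).$$
Over $\Spec S\setminus V(P)$, the scheme $V(\cc)$ is a vector subbundle of corank $c$ in a trivial bundle. Its closure is defined by a prime $Q\neq P'$ of height $c$. So $V(\cc)=V(P')\cup V(Q)$, and $\cc$ is a complete intersection which is reduced at $Q$. It is also reduced at $P'$, because $c$ generic combinations of a spanning set of the $c$-dimensional space $PS_P/P^2S_P$ form a basis. Since $\cc$ is unmixed, $\cc=P'\cap Q$. Hence, up to shifts,
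$$Q/\cc=\Hom_{S'}(S'/P',S'/\cc)\cong\Ext^c_{S'}(S'/P',S')\cong S'/P'.$$
Thus $Q=(\cc,h)$ for a form $h$, say of degree $d$. The exact sequence
$$0\to(S'/P')(-d)\to S'/\cc\to S'/Q\to0$$
shows that $\pd S'/Q=c+r$.

Put $R=S'[y_1,\dots,y_d]$, $I=(\cc,\,h-y_1\cdots y_d)$ and $f=y_1$. Then $I$ is a complete intersection of height $c+1$. The ring $R/I$ is free over the reduced ring $S'/\cc$, with basis the monomials in the $y_i$ not divisible by $y_1\cdots y_d$. Its fibres over the minimal primes of $S'/\cc$ have the form $\kappa[y_1,\dots,y_d]/(\bar h-y_1\cdots y_d)$ with $\kappa$ a field and $\bar h\in\kappa$. These are reduced, so $I$ is radical. Finally, $(I,f)=(Q,y_1)$ is prime and $\pd R/(I,f)=c+r+1=\pd R/I+r$. Lemma \ref{equiv}(i) completes the proof of (i).

(ii) We now use the notation of Example \ref{sharp}. Define $\pi\colon M\to S^b$ by $\pi(u,v)=xu-\varphi v$. If $\pi(u,v)=0$, then $x(u,v)=(\varphi v,xv)=0$ in $M$. As $S^b$ is torsion-free, it follows that $\ker\pi=0:_Mx$ and $\ker\pi\cap xM=0$. So the two projections
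$$\bar A\to\bar A/(0:x)=S\ltimes\pi(M),\qquad \bar A\to\bar A/x\bar A=T\ltimes N$$
embed $\bar A$ in the product of their targets. Both targets have regularity $r$, by Lemma \ref{equiv}(ii).

The module $\pi(M)\subseteq S^b$ is generated in degree one. So is $N$, and $N$ embeds in $T^c\oplus T^a$, using multiplication by $z_1$ on the second summand. Lemma \ref{cover} gives domains $B\subseteq W\subseteq S[t]$ and $B'$ with
$$B/\nn=S\ltimes\pi(M),\qquad B'/\nn'=T\ltimes N.$$
In constructing $B$ we choose $\ell$ to be nonzero in $k$. Let $A\subseteq B\times B'$ be the preimage of $\bar A$. Then $A$ is reduced, it maps onto $B$ and onto $B'$, and there is an exact sequence
$$0\longrightarrow\nn\oplus\nn'\longrightarrow A\longrightarrow\bar A\longrightarrow0.$$
Since $\nn$ and $\nn'$ are generated by linear forms, $A$ is standard graded. The sequence gives $\reg A\le2$. Equality holds because $H^1_\mm(\bar A)=0$ and $H^2_\mm(\nn)_0\neq0$.

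Put $\xi=x(1+t^\ell)\in B$. Then $f=(\xi,0)$ is a linear form of $A$ which maps to $x\in\bar A$. Write $A=R/I$, and denote a linear lift of $f$ to $R$ again by $f$. Since $B$ is a domain, $R/(I:f)=A/(0:f)=B$, so $I:f$ is prime. From $\reg\nn=2$ and $\reg B/\nn=r$ we get $\reg B=r$. By Lemma \ref{equiv}(ii), $\reg R/(I,f)=r$ as well.

It remains to see that $A/fA$ is reduced. The polynomial $\xi$ is squarefree, and comparing degrees in $t$ shows that $W\cap\xi S[t]=\xi W$. So $W/\xi W$ is reduced. It therefore suffices to show that the natural map $A/fA\to(W/\xi W)\times B'$ is injective.

Let $(g,0)\in A$ with $g\in\xi W$. Its image in $\bar A$ vanishes in $T\ltimes N$, so it lies in $x\bar A$. After subtracting a multiple of $f$, we may assume that $g\in\nn$. Write $g=\xi w$ with $w\in W$. Since $t^{2e}$ divides $g$ and $t$ does not divide $\xi$, we have $w\in\nn$. Hence $(g,0)=f\cdot(w,0)\in fA$.
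\end{proof}

\begin{remark}
Over an algebraically closed field, the value $\reg R/I=2$ in (ii) is the least possible. A projective scheme is \emph{small} if all of its finite linear sections are linearly independent, and this property passes to hyperplane sections. By \cite{EGHP}, $2$-regular schemes are small and reduced small schemes are $2$-regular. So if $\reg R/I\le1$ and $(I,f)$ is radical, then $\reg R/(I,f)\le1$.
\end{remark}

\section{Depth and regularity of binomial edge ideals}

We conclude with an application to graphs. Let $G$ be a simple graph on $\{1,\dots,v\}$, and let $R$ be the polynomial ring in the entries of a generic $m\times v$ matrix, $m\ge2$. Let $J_G$ be generated by all $2$-minors whose two columns form an edge of $G$. For $m=2$ this is the \emph{binomial edge ideal} of $G$, and for arbitrary $m$ it is the \emph{generalized binomial edge ideal}. It has a squarefree initial ideal, by \cite[Theorem 2.1]{HHHKR} for $m=2$ and by \cite{Ra} in general.

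For $m=s=2$, the regularity bound below is the conjecture of LaClair \cite{La}.

\begin{theorem}\label{binomial}
If $E(G)=E(G_1)\cup\dots\cup E(G_s)$, then
$$\pd R/J_G\le\sum_{i=1}^s\pd R/J_{G_i}\quad\text{and}\quad\reg R/J_G\le\sum_{i=1}^s\reg R/J_{G_i}.$$
\end{theorem}

\begin{proof}
We have $J_G=J_{G_1}+\dots+J_{G_s}$, and $R/J_G$ is cohomologically full by Theorem \ref{known}. Now apply Theorem \ref{several}(i).
\end{proof}

From now on let $m=2$. If $G_i$ is a clique, then $\reg R/J_{G_i}\le1$. So we recover the theorem of Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK} that $\reg R/J_G$ is at most the number of maximal cliques of $G$. We also obtain a recursion on edges.

\begin{corollary}
Let $e$ be any edge of $G$ and let $f_e$ be the corresponding minor. Then
\begin{enumerate}[\indent\rm (i)]
\item $\depth R/J_{G\setminus e}\in\{\depth R/(J_{G\setminus e}:f_e),\ \depth R/J_G\}$,
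\item $\reg R/J_{G\setminus e}\in\{\reg R/(J_{G\setminus e}:f_e)+2,\ \reg R/J_G,\ \reg R/J_G-1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $(J_{G\setminus e},f_e)=J_G$, this is case (a) of Corollary \ref{cor} with $d=2$.
\end{proof}

\end{document}
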